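# Online Advertisement, Overdraft Queues and Stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the main theorem of Tan and Srikant on online ad assignment: their queue-based algorithm earns within $O(\epsilon)$ of the optimal revenue while every overdraft stays $O(1/\epsilon)$. The proofs known to us square the queue recursion and bound the resulting second moments. We instead keep each queue as a stack of coins, and observe that a coin leaves at nearly the queue length at which it arrived. The argument needs no Lyapunov function, second moment or duality. From empty queues, it guarantees a $1-O(\epsilon)$ fraction of the optimum at every horizon, independently of the number of clients.

We also show that the constant printed in the original theorem is incorrect, and we obtain a corrected value from the same stack.

## I. Introduction

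A search service provider must decide whose ads to show as each query arrives, while keeping every client's spending in line with its budget. Tan and Srikant [1] studied this task in the following setting.

---

**Online Advertising Model:**

There are finitely many keywords and clients, and time is slotted. A time slot carries at most one query, which is for keyword $q$ with probability $\nu_q>0$. The results page has $L$ *webpage slots*. An ad of client $i$ shown in webpage slot $s$ is clicked with probability $c_{qis}$, and a click costs the client $r_{qi}$.

A *budgeting cycle* consists of $N$ time slots. On average, client $i$ may be charged at most $b_i$ per cycle. The provider seeks the largest long-term average revenue.

---

Their algorithm records each client's overspending in a queue and discounts the client's bids linearly in the queue length, with slope $\epsilon$. Their main result [1, Theorem 1] is that it loses only $O(\epsilon)$ revenue per time slot.

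### A. Related Work

The proof in [1] uses the drift-plus-penalty method [2], [3]. The simplest version that we know is Neely's [4, Section II]. It introduces the potential $\frac12\sum_iQ_i^2$, expands its increment, bounds the second moments that appear, compares the algorithm with a static randomized policy, and telescopes. Dual descent analyses such as [5] obtain the corresponding estimate from a regret bound for mirror descent, whose Euclidean case rests on the same expansion.

Our argument borrows from other work. Dividing each sale into a price and a surplus is the gain-sharing idea of Devanur, Jain and Kleinberg [6], in the duality-free form of Eden et al. [7]. Storing credit on the items of a stack is the accounting method of amortized analysis [8]. Huang et al. [9] use the fact that a packet in a last-in-first-out queue never changes position to bound delay, but their utility guarantee still comes from drift. Near-optimal throughput with large buffers is also known for balancing algorithms in adversarial routing [10]. We have not found the stack used in place of drift to prove a revenue guarantee of the present kind.

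### B. Our Contributions and Comparison to Prior Work

Of the five steps in the drift proof, we keep the comparison with a static policy. The other four are replaced by one observation about a single queue (Lemma 1), which involves no probability. Since the drift proof is already short, the saving is in ingredients more than in lines. All we need to know about the fluctuation of payments is the most that a client can pay in one cycle. The conclusion comes out as a fraction of the optimum at every horizon.

The second-moment step, which we avoid, contains an error in [1]. As a result, the theorem is false with the printed value of its constant $B_1$ (Proposition 1). Theorem 1 proves it with a different explicit constant, at most twice the value that the argument of [1] supports.

So that nothing is lost even in the constant, Theorem 2 removes this factor by relabeling the coins. That finer count reproduces the classical quadratic inequality, for which we claim no novelty. Theorem 1 does not use it.

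### C. Organization of the Paper

Section II states the offline problem. Section III describes the algorithm, bounds the overdraft and presents the main result, which is proved in the Appendix. Section IV examines the constant, and Section V concludes.

## II. The Offline Problem for Long-Term Averages

An assignment is a $0$–$1$ matrix $M$, where $M_{is}=1$ means that client $i$ occupies webpage slot $s$. Each row and each column contains at most one $1$. Let $\mathcal M_q$ be the set of assignments allowed for keyword $q$. As in [1], ads may be withheld: $\mathcal M_q$ contains the empty assignment and is closed under deleting an ad.

The expected payment of client $i$ under $M$ is
$$g_i(q,M)\triangleq\sum_sM_{is}c_{qis}r_{qi}.$$
A static policy $\mathbf p$ answers keyword $q$ with $M$ with probability $p_{qM}\ge0$, where $\sum_Mp_{qM}\le1$, and otherwise shows nothing. Its expected charge to client $i$ per cycle is
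$$\lambda_i(\mathbf p)\triangleq N\sum_q\nu_q\sum_{M\in\mathcal M_q}p_{qM}\,g_i(q,M).$$
The offline problem is
$$\max_{\mathbf p}\ \bar R(\mathbf p)\triangleq\frac1N\sum_i\lambda_i(\mathbf p)\qquad\text{subject to}\qquad\lambda_i(\mathbf p)\le b_i,\quad\forall i.\tag{1}$$
We fix an optimal $\mathbf p^*$ and write $\lambda_i^*\triangleq\lambda_i(\mathbf p^*)$.

## III. Online Algorithm and Performance Analysis

### A. Stochastic Model and Online Algorithm

Following [1], the bids $r_{qi}$ are nonnegative integers. The budget released to client $i$ in cycle $k$ is a random integer $\tilde b_i(k)\in\{\lfloor b_i\rfloor,\lceil b_i\rceil\}$ with mean $b_i$. Queries, click variables and released budgets are independent of one another and i.i.d. over time. The initial queue lengths $Q_i(0)$ are arbitrary nonnegative integers.

---

**Online Algorithm** [1]: (in cycle $k\ge0$, with parameter $\epsilon>0$)

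Answer each query for keyword $q$ with an assignment in
$$\arg\max_{M\in\mathcal M_q}\ \sum_i\big(1-\epsilon Q_i(k)\big)\,g_i(q,M).\tag{2}$$
When the cycle ends, let $A_i(k)$ be the amount charged to client $i$ during it, and set
$$Q_i(k+1)=\big[Q_i(k)+A_i(k)-\tilde b_i(k)\big]^+.\tag{3}$$

---

The weights in (2) are those of [1] multiplied by $\epsilon$, so the decisions are the same. Ties are broken by a fixed rule, which makes $\mathbf Q(k)$ a Markov chain. The revenue in cycle $k$ is $R(k)\triangleq\sum_iA_i(k)$. With $r_i\triangleq\max_qr_{qi}$, we always have $0\le A_i(k)\le Nr_i$.

### B. An Upper Bound on the Overdraft

We recall the argument of [1, Section III-C]. If $Q_i(k)>1/\epsilon$, then deleting an ad of client $i$ with positive expected payment would increase the objective in (2). Hence $A_i(k)=0$ and the queue does not grow. Otherwise, the queue receives at most $Nr_i$. By induction,
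$$Q_i(k)\le\max\Big\{Q_i(0),\ \frac1\epsilon+Nr_i-\lfloor b_i\rfloor\Big\},\qquad\forall k.\tag{4}$$

### C. Near-Optimality of the Online Algorithm

Split each unit of money charged to client $i$ in cycle $k$ into a *surplus* $1-\epsilon Q_i(k)$ and a *price* $\epsilon Q_i(k)$. Rule (2) maximizes the expected surplus. It remains to show that the algorithm collects nearly as much in prices as a client spending its whole budget would pay. This is the content of the following lemma, in which
$$C_i\triangleq Nr_i+b_i.$$

**Lemma 1.** On every sample path, for each client $i$ and each $K\ge1$,
$$\sum_{k=0}^{K-1}\tilde b_i(k)\,\big[Q_i(k)-C_i\big]^+\ \le\ Q_i(0)^2+\sum_{k=0}^{K-1}A_i(k)\,Q_i(k).\qquad\diamond$$

The proof is in Appendix A. Adding surplus and price gives the main theorem, which is proved in Appendix B.

**Theorem 1.** Let $B\triangleq\sum_i\lambda_i^*C_i$. For every $\epsilon>0$ and $K\ge1$,
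$$E\Big[\sum_{k=0}^{K-1}R(k)\Big]\ \ge\ K\sum_i\lambda_i^*(1-\epsilon C_i)-\epsilon\sum_iQ_i(0)^2.\tag{5}$$
Moreover, the following limit exists and satisfies
$$0\ \le\ \lim_{K\to\infty}E\Big[\bar R(\mathbf p^*)-\frac1{KN}\sum_{k=0}^{K-1}R(k)\Big]\ \le\ \frac{B\epsilon}N.\qquad\diamond\tag{6}$$

**Remark 1.** Starting from empty queues, (5) gives at least a $1-\epsilon\max_iC_i$ fraction of the optimal revenue at every horizon. This fraction does not depend on the number of clients, keywords or webpage slots. The fixed tie-breaking rule is needed only for the existence of the limit. Under any non-anticipating rule, (6) holds for both $\liminf$ and $\limsup$. $\diamond$

## IV. The Constant in the Revenue Bound

Define
$$r\triangleq\max_ir_i,\qquad\mu\triangleq\max_{q,i,s}c_{qis}r_{qi},\qquad\sigma\triangleq\max_{q,i,s}c_{qis}r_{qi}^2,\qquad\beta\triangleq\sum_iE\big[\tilde b_i(k)^2\big].$$
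In [1], bound (6) is stated with the constant
$$B_1=\tfrac12\Big(\big(N(N-1)L^2+NL\big)\mu^2+\beta\Big),$$
where we read the "arg max" printed there as "max". The derivation bounds the realized payment for an ad by $\mu$, which bounds only its mean. The same substitution occurs in the overdraft bound of [1], and (4) corrects it.

The derivation becomes valid when $\mu$ is replaced by $r$. Call the resulting constant $B_1'$. Since $\sum_i\lambda_i^*\le NLr$ and $\lambda_i^*\le b_i$, we have
$$B\le N^2Lr^2+\beta\le2B_1'.$$

### A. One Keyword, One Client and One Webpage Slot

The following example shows that some correction is necessary.

**Proposition 1.** Take one keyword and one client, with $N=L=b=1$, query probability $1/2$, integer bid $r\ge3$ and click probability $2/r$. Let $Q(0)=0$ and $1/\epsilon=T-\frac12$ for an integer $T\ge1$. Then the limit in (6) is at least
$$\frac{r-1}{2T+3r-5}.$$
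For $r=10$ and every $T\ge17$, this exceeds $B_1\epsilon=5/(2T-1)$. $\diamond$

*Proof.* Always showing the ad earns exactly $1$ per slot on average, so $\bar R(\mathbf p^*)=1$. The algorithm shows it if and only if $Q<T$. The queue stays in $\{0,\dots,T+r-2\}$ and can reach $0$ from every state, so it has a unique stationary law. Under this law, the limit in (6) equals $\ell\triangleq\Pr(Q\ge T)$.

Put $X\triangleq A-1$. Given $Q<T$, the variable $X$ has mean $0$ and second moment $r-1$. Given $Q\ge T$, it equals $-1$. The function $f(x)=x(x+1)$ vanishes at both $-1$ and $0$, so $f([Q+X]^+)=f(Q+X)$. Stationarity therefore gives
$$0=E\big[2QX+X^2+X\big]=(1-\ell)(r-1)-2E\big[Q\,\mathbf 1\{Q\ge T\}\big].$$
Hence $(1-\ell)(r-1)\le2(T+r-2)\ell$, which is the stated bound.

Finally, $\mu=2$ and $\beta=1$ give $B_1=5/2$. The inequality $9/(2T+25)>5/(2T-1)$ holds for $T\ge17$. ∎

In this example $B=r+1$, while no constant below $(r-1)/2$ is valid for all $\epsilon$. Thus Theorem 1 has the right order in both $\epsilon$ and $r$.

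### B. A Finer Count for the General Model

**Theorem 2.** Bound (6) also holds with $B$ replaced by
$$\hat B\triangleq\tfrac12\big(N(N-1)L\mu^2+NL\sigma+\beta\big).\qquad\diamond$$

Note that $\hat B\le B_1'$ always. In addition, $\hat B\le B_1$ whenever $\sigma\le\big(1+(N-1)(L-1)\big)\mu^2$.

*Proof.* Use the stack of Appendix A, but label the coin at height $h$ with $h-\frac12$. Fix a client and a cycle, and drop their indices.

The labels pushed add up to $A(Q+A/2)$. The pops are aimed at heights $Q+A,\dots,Q+A-\tilde b+1$. A height $h\le0$ holds no coin and has $h-\frac12<0$, so the labels popped add up to at least $\tilde b(Q+A-\tilde b/2)$. The initial labels add up to $Q(0)^2/2$. Since each coin is popped at most once,
$$\sum_{k<K}Q_i(k)\big(\tilde b_i(k)-A_i(k)\big)\le\tfrac12Q_i(0)^2+\tfrac12\sum_{k<K}\big(A_i(k)-\tilde b_i(k)\big)^2.\tag{7}$$
Inequality (9) of Appendix B, together with $\lambda_i^*\le E[\tilde b_i(k)\mid\mathbf Q(k)]$, gives
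$$E\big[N\bar R(\mathbf p^*)-R(k)\big]\le\epsilon\,E\sum_iQ_i(k)\big(\tilde b_i(k)-A_i(k)\big).$$
By (7) and $(A-\tilde b)^2\le A^2+\tilde b^2$, it now suffices to show that $\sum_iE[A_i(k)^2]\le2\hat B-\beta$.

Let $a_i(t)$ be the payment of client $i$ in time slot $t$. At most $L$ ads are shown. Given the past and the assignment, each yields a payment with mean at most $\mu$ and second moment at most $\sigma$. Therefore, for $t<t'$,
$$\sum_iE\big[a_i(t)^2\big]\le L\sigma,\qquad\sum_iE\big[a_i(t)a_i(t')\big]\le\mu\sum_iE\big[a_i(t)\big]\le L\mu^2.$$
Summing over the $N$ diagonal and $N(N-1)$ off-diagonal pairs of slots in a cycle completes the proof. ∎

## V. Conclusions

We have derived the revenue guarantee of Tan and Srikant from two facts. The assignment rule maximizes the surplus, and money leaves an overdraft queue at nearly the price at which it entered. When the two are added, the queue lengths cancel and a $1-O(\epsilon)$ fraction of the optimum remains. We have also shown that the constant in the original statement must be changed, and have supplied valid replacements.

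## Appendix

### A. Proof of Lemma 1

Fix client $i$, and start with a stack of $Q_i(0)$ coins, each labeled $Q_i(0)$. In cycle $k$, push $A_i(k)$ coins, each labeled $Q_i(k)$. Then pop $\tilde b_i(k)$ coins, stopping if the stack empties. By (3), the stack holds $Q_i(k)$ coins when cycle $k$ begins. The right side of the lemma is the sum of all labels issued.

Number the heights $1,2,\dots$ from the bottom. A coin is placed at most $Nr_i$ above the height written on it, and it stays there until it is popped. Hence
$$\text{the coin at height }h\text{ has label at least }h-Nr_i.\tag{8}$$

Suppose $Q_i(k)>C_i$. Since $\tilde b_i(k)\le\lceil b_i\rceil\le Q_i(k)$, all $\tilde b_i(k)$ pops succeed, and they occur at heights at least $Q_i(k)-\tilde b_i(k)+1\ge Q_i(k)-b_i$. By (8), each popped label is at least $Q_i(k)-C_i$.

Labels are nonnegative, so the left side of the lemma is at most the sum of all labels popped. This is at most the sum of all labels issued. ∎

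### B. Proof of Theorem 1

*Surplus.* For each query, the maximum in (2) is at least the average of the same objective under $\mathbf p^*$, with any unused probability placed on the empty assignment. The query and its click variables are independent of the past. Averaging over the query and adding over the $N$ slots of cycle $k$, we get
$$E\sum_i\big(1-\epsilon Q_i(k)\big)A_i(k)\ \ge\ E\sum_i\big(1-\epsilon Q_i(k)\big)\lambda_i^*.\tag{9}$$

*Price.* The budget $\tilde b_i(k)$ is independent of $Q_i(k)$ and has mean $b_i\ge\lambda_i^*\ge0$. Taking expectations in Lemma 1 gives
$$E\sum_{k<K}Q_i(k)A_i(k)\ \ge\ E\sum_{k<K}\big(Q_i(k)-C_i\big)\lambda_i^*-Q_i(0)^2.\tag{10}$$

Sum (9) over $k<K$, and add $\epsilon$ times the sum of (10) over $i$. The terms containing $Q_i(k)$ cancel on both sides, leaving (5). Dividing by $KN$ and letting $K\to\infty$ gives the upper bound in (6).

*The lower bound in (6).* Let $p^K_{qM}$ be the probability that the algorithm chooses $M$ given a query for $q$, averaged over the first $KN$ slots. Then $\mathbf p^K$ is a static policy. By (3),
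$$\lambda_i(\mathbf p^K)=\frac1KE\sum_{k<K}A_i(k)\le b_i+\frac{E[Q_i(K)]}K.$$
The last term tends to $0$ by (4), so every limit point of the bounded sequence $\mathbf p^K$ is feasible for (1). The algorithm's expected average revenue per slot equals $\bar R(\mathbf p^K)$, so its $\limsup$ is at most $\bar R(\mathbf p^*)$.

*Existence of the limit.* By (4), the Markov chain $\mathbf Q(k)$ has finitely many reachable states, and $E[R(k)\mid\mathbf Q(k)]$ is a fixed function of the state. The limit exists because the averages $\frac1K\sum_{k<K}P^k$ converge for every finite stochastic matrix $P$. ∎
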